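\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Quantum cohomology of (co)minuscule spaces\\
A uniform proof of semi-simplicity and strange duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaput, Manivel and Perrin showed, case by case, that the quantum cohomology
of a minuscule or cominuscule space is semisimple at $q=1$, and that complex
conjugation acts on it as their strange duality. We deduce both statements
from the equivariant quantum Chevalley formula, by one short argument valid
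in all types. Strange duality is not assumed: the same argument proves it,
with its exact constants.
\end{abstract}

{\def\thefootnote{\relax}
\footnotetext{Key words: quantum cohomology, cominuscule space, strange
duality, cyclic element.\\
Mathematics Subject Classification: 14M15, 14N35}}

\section{Introduction}

This paper gives a new proof of the main result of \cite{cmp3}. Let $X=G/P$
be a minuscule or cominuscule homogeneous space. A minuscule space is
cominuscule under its connected automorphism group, with the same Schubert
classes. So we may take $G$ simple, and $P$ defined by a simple root $\beta$
whose coefficient in the highest root $\theta=\sum_{i=1}^r n_i\alpha_i$ is one.

Let $W_X$ be the set of shortest representatives of $W/W_P$, and $\s(w)$ the
Schubert class of degree $\ell(w)$ attached to $w\in W_X$. Write $w_0$ and
$w_P$ for the longest elements of $W$ and $W_P$, and $N=\deg q$ for the index
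of $X$. The following data come from \cite[Sections 1 and 4]{cmp2}. The
element $\iota(w)\in W_X$ represents $w_Pw$. For a reduced decomposition
$w=s_{i_1}\cdots s_{i_\ell}$, the integer $\delta(w)$ counts the factors
$s_\beta$, and
\begin{equation}\label{zeta}
y(w)=\prod_k n_{i_k}^{\epsilon_{i_k}},\qquad
\zeta(w)=y(w)\,y(s_\theta)^{-\ell(w)/N}.
\end{equation}
Here $\epsilon_i$ is $1$ if $\alpha_i$ is long and $-1$ if it is short, and
$s_\theta$ stands for its representative in $W_X$. {\it Strange duality} is
the linear endomorphism of $QH^*(X,\R)_{loc}=QH^*(X,\R)[q^{-1}]$ given by
$$\iota\big(q^k\s(w)\big)=q^{-k-\delta(w)}\zeta(w)\,\s(\iota(w)).$$

Our point of view is that the $\zeta(w)$ are squared lengths. Let
$A=QH^*(X,\C)_{q=1}$, and call $V$ its underlying vector space, so that
multiplication embeds $A$ in $\End(V)$. We give $V$ the Hermitian product
for which the Schubert classes are orthogonal and $\|\s(w)\|^2=\zeta(w)$.

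\begin{prop}\label{star}
The subalgebra $A\subset\End(V)$ is stable under the adjunction
$x\mapsto x^*$.
\end{prop}

\begin{coro}\label{reduced}
The algebra $A$ is semi-simple: it is the algebra of functions on a set
$Z(X)$ of $\#W/W_P$ points. For $a\in A$, the function $a^*$ is the complex
conjugate $\overline a$.
\end{coro}

On the real algebra $QH^*(X,\R)_{q=1}\simeq\R^n\oplus\C^p$, the map
$a\mapsto\overline a$ conjugates the complex factors. The {\it complex
involution} of \cite{cmp3} is a lift of this map to $QH^*(X,\R)_{loc}$ that
changes the sign of the degree.

\begin{theo}\label{sameinv}
For every $w\in W_X$ we have $\overline{\s(w)}=\zeta(w)\,\s(\iota(w))$ on
$Z(X)$. Strange duality is a ring involution, and it is the only
degree-reversing lift of complex conjugation to $QH^*(X,\R)_{loc}$. In
particular it equals the complex involution.
\end{theo}

These statements contain Corollary 1.2 and Theorem 1.3 of \cite{cmp3}, as
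well as the strange duality theorem of \cite{cmp2}. For Grassmannians the
involution goes back to Hengelbrock \cite{heng} and Postnikov \cite{post}.
The proof in \cite{cmp3} takes each family in turn, solves a presentation of
the ring, and computes the conjugates of a set of generators. If one grants
that $\iota$ is multiplicative, there is a quicker route through a positive
definite form; see Perrin \cite[Section 2.1]{perrin} and the strange inner
product of Buch and Pandharipande \cite[Section 4]{bp}, of which our Hermitian
product is a version at $q=1$. But that route leaves the work to \cite{cmp2},
where multiplicativity is checked with quantum Pieri rules in the classical
types, by hand for $E_6$ and by computer for $E_7$.

The earlier work closest to ours is that of Golyshev and Manivel \cite{gm}.
In the minuscule case they identify the product by the hyperplane class $H$
with Kostant's cyclic element \cite{kos}, and recover semi-simplicity from
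Kostant's results and the presentation of the ring. They also show that the
centralizer of the cyclic element acts on the Schubert basis by quantum
products; this is done type by type, with a computer for $E_6$ and $E_7$.
Kostant's observation that the cyclic element is normal then gives them the
conjugates of the primitive classes, up to scalars. Lam and Templier
\cite{lt} give an equivariant form of the identification of $H$.

We also start from the normality of $H$. This is not enough by itself,
because $H$ may have multiple eigenvalues and so need not generate $A$. The
equivariant parameters separate the eigenvalues, so an operator belongs to
$A$ as soon as it can be deformed along with $H$ while commuting with it
(Section 2). This is a form of Mihalcea's principle that the equivariant
Chevalley formula determines the ring \cite{mih}. We apply it twice: in
Section 3 to prove Proposition \ref{star}, and in Section 4 to multiply by
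the class of a point. Apart from the axioms of quantum cohomology and
Poincar\'e duality, the Chevalley formula is the only geometric input. We use
no presentation of the ring, no Pieri or Giambelli formula, and no result of
\cite{cmp2}, \cite{cmp3} or \cite{kos}.

\section{The Chevalley operator}

\subsection{Weights}

We identify the Cartan subalgebra $\ft$ with its dual through the invariant
bilinear form for which long roots have $(\alpha,\alpha)=2$. Thus
$\alpha^\vee=m_\alpha\alpha$ with $m_\alpha=2/(\alpha,\alpha)\ge1$. Put
$\alpha_0=-\theta$, $n_0=1$ and $m_i=m_{\alpha_i}$, so that
$\sum_{i=0}^rn_i\alpha_i=0$. Let $\rho$ be the half sum of the positive roots.

The root $\beta$ is long. So if $\omega$ is its fundamental weight,
$(\omega,\alpha)$ is the coefficient of $\beta$ in $\alpha$. Hence
$$(\mu,\alpha)\in\{-1,0,1\}\quad\text{for every root $\alpha$ and every }
\mu\in\Lambda:=W\omega.$$
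From now on we use $\mu=w\omega\in\Lambda$ as an index in place of $w\in W_X$.
Then $\s(\omega)=1$, the class $\s(w_0\mu)$ is Poincar\'e dual to $\s(\mu)$,
and $\iota(\mu)=w_P\mu$. Each letter $s_i$ of a reduced decomposition of $w$
subtracts $\alpha_i^\vee$ from the weight, so
\begin{equation}\label{length}
\omega-\mu=\sum_k\alpha_{i_k}^\vee,\qquad \ell(\mu)=(\omega-\mu,\rho),\qquad
\delta(\mu)=(\omega-\mu,\omega).
\end{equation}

The long root $w_P\beta$ pairs non negatively with the simple roots other
than $\beta$. It also does so with $\beta$, since $w_P\beta+\beta$ has
coefficient $2$ on $\beta$ and is not a root. Therefore $w_P\beta=\theta$. It
follows that $-w_P$ permutes $\alpha_0,\dots,\alpha_r$, as does $-w_0$.
Finally, $N\omega$ is the sum of the positive roots involving $\beta$. This
gives the first of the following identities, and pairing it with $\beta$
gives the second:
\begin{equation}\label{index}
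N\omega=\rho+w_P\rho,\qquad N=1+(\rho,\theta).
\end{equation}

Since $\Lambda$ spans $\ft$, we can embed $\ft$ in $\End(V)$ by
$t\,\s(\mu)=(\mu,t)\s(\mu)$. For $0\le i\le r$ define operators $E_i,F_i$ by
$$E_i\s(\mu)=\s(\mu+\alpha_i^\vee)\ \text{ if }(\mu,\alpha_i)=-1,\qquad
F_i\s(\mu)=\s(\mu-\alpha_i^\vee)\ \text{ if }(\mu,\alpha_i)=1,$$
the other Schubert classes being sent to zero. These operators are non zero,
and
\begin{equation}\label{rel}
[t,E_i]=(\alpha_i^\vee,t)E_i,\qquad [t,F_i]=-(\alpha_i^\vee,t)F_i,\qquad
[E_i,F_j]=\delta_{ij}\,\alpha_i.
\end{equation}
Only the last relation, for $i\ne j$, needs a comment. As
$(\alpha_i,\alpha_j)\le0$, each of $E_iF_j\s(\mu)$ and $F_jE_i\s(\mu)$ is non
zero exactly when $(\mu,\alpha_i)=-1$, $(\mu,\alpha_j)=1$ and
$(\alpha_i,\alpha_j)=0$. Both are then equal to
$\s(\mu+\alpha_i^\vee-\alpha_j^\vee)$.

\subsection{The equivariant deformation}

The torus-equivariant quantum product $\circ$ is a commutative and
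associative product on $V\otimes\C[\ft][q]$, which specializes to the quantum
product at $0\in\ft$. The Chevalley formula, due to Fulton and Woodward
\cite[Theorem 10.1]{fw} and in the equivariant case to Mihalcea
\cite[Section 6]{mih}, holds on every $G/P$. For $P$ maximal, and a suitable
sign convention on $\ft$, it reads
$$H\circ\s(\mu)=(\omega-\mu)\,\s(\mu)
+\sum_{\alpha,d}(\mu,\alpha^\vee)\,q^d\s(s_\alpha\mu).$$
Here $\omega-\mu$ is viewed in $\C[\ft]$. The sum runs over the roots $\alpha$
with $(\mu,\alpha)>0$ and the $d\in\{0,(\mu,\alpha^\vee)\}$ such that
$\ell(s_\alpha\mu)+dN=\ell(\mu)+1$.

In our case $(\mu,\alpha^\vee)=m_\alpha$ and $s_\alpha\mu=\mu-\alpha^\vee$, so
the condition is $(\rho,\alpha^\vee)+dN=1$. For $d=0$ it says that $\alpha$ is
simple. For $d=m_\alpha$ it becomes $m_\alpha(1+(\rho,\alpha+\theta))=1$ by
\eqref{index}, that is, $\alpha=-\theta$. So in $\End(V)$ we have
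$$H=\sum_{i=0}^r m_iF_i,$$
and the equivariant product by $H$, evaluated at $q=1$ and at the point
$-t\in\ft$, differs from $H+t$ by a scalar.

\begin{lemm}\label{deform}
Let $x(t)\in\End(V)$ depend continuously on $t$ in a neighbourhood of
$0\in\ft$. If $x(t)$ commutes with $H+t$ for all such $t$, then $x(0)\in A$.
\end{lemm}

\begin{proof}
For $a\in A$, let $a(t)$ be the equivariant product by $a$, evaluated at $q=1$
and $-t$. It is polynomial in $t$, it commutes with $H+t$, and $a(0)=a$.

Choose $t_0\in\ft$ such that the numbers $(\mu,t_0)$ are distinct. The
discriminant of the characteristic polynomial of $H+st_0$ is a polynomial in
$s$. It is not zero, since $t_0+H/s$ has simple eigenvalues for large $s$. So
for small $s\ne0$ the operator $H+st_0$ has simple eigenvalues, and its
commutant is commutative. Thus $[x(st_0),a(st_0)]=0$, and in the limit
$[x(0),a]=0$. Being $A$-linear, $x(0)$ is the multiplication by its value at
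the unit.
\end{proof}

\section{Semi-simplicity}

Recall that if $x$ is a normal operator, then $x$ and $x^*$ have the same
commutant, and $\ad x$ is diagonalizable.

\begin{lemm}\label{normal}
Each $F_i^*$ is a positive multiple of $E_i$, and $H$ is normal.
\end{lemm}

\begin{proof}
We have $n_i^{\epsilon_i}=n_i/m_i^2$, because short simple roots only occur in
types $B$ and $C$, with $n_i=m_i=2$. Let $\kappa=y(s_\theta)^{-1/N}$, and let
$\chi$ be the homomorphism from the coroot lattice to $\R_{>0}$ such that
$$\chi(\alpha_i^\vee)=\kappa\,n_i/m_i^2\qquad(1\le i\le r).$$
By \eqref{zeta} and \eqref{length}, $\zeta(\mu)=\chi(\omega-\mu)$. Since
$\omega-s_\theta\omega=\theta^\vee$ has height $N-1$, we get
$\chi(\theta^\vee)=y(s_\theta)\kappa^{N-1}=\kappa^{-1}$. So the displayed
formula also holds for $i=0$.

Now $F_i$ multiplies by $\chi(\alpha_i^\vee)$ the squared length of each
Schubert class that it does not kill. Hence $F_i^*=\chi(\alpha_i^\vee)E_i$,
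and by \eqref{rel},
$$[H^*,H]=\sum_{i=0}^r m_i^2\,\chi(\alpha_i^\vee)\,\alpha_i
=\kappa\sum_{i=0}^r n_i\alpha_i=0.$$
So $H$ is normal.
\end{proof}

Let $L_0=\ft$, let $L_1$ be the span of the $F_i$ and $L_{-1}$ that of the
$E_i$, and put $L_{\pm(k+1)}=[L_{\pm1},L_{\pm k}]$ for $k\ge1$. Then
$L_k^*=L_{-k}$. Moreover $[L_j,L_k]\subset L_{j+k}$. This follows from
\eqref{rel} and the Jacobi identity, first for $|j|\le1$ by induction on
$|k|$, then in general by induction on $|j|$. So $L=\sum_kL_k$ is a Lie
subalgebra of $\End(V)$; the sum is not direct. Let
$$\fc_k=\{x\in L_k:\ [H,x]=0\},\qquad \fc=\sum_k\fc_k.$$
We have $H\in\fc_1$ and $[\fc_j,\fc_k]\subset\fc_{j+k}$. Since $H$ is normal,
$\fc_k^*=\fc_{-k}$. Finally $\fc_0=0$ by \eqref{rel}, as the $F_i$ are
linearly independent.

The next lemma is a form of a classical property of cyclic elements
(\cite{kos}, \cite[Chapter 14]{kac}). The adjunction gives it a direct proof.

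\begin{lemm}\label{cartan}
The Lie algebra $\fc$ is abelian, and $L=\fc+[H,L]$.
\end{lemm}

\begin{proof}
Any $x\in\fc_j$ is normal, because $[x,x^*]\in\fc_0=0$. We prove that it
commutes with any $x'\in\fc_k$, by induction on $|j|+|k|$. We may suppose that
$0<|j|\le|k|$ and, replacing $x$ by $x^*$ if necessary, that $j$ and $k$ have
opposite signs. Then $[x,x']\in\fc_{j+k}$ with $|j+k|<|k|$, so $[x,[x,x']]=0$
by induction. As $\ad x$ is diagonalizable, $[x,x']=0$.

For the Hermitian product $\mathrm{trace}(xx'^*)$ on $\End(V)$, the adjoint of
$\ad H:L_{k-1}\to L_k$ is $\ad H^*:L_k\to L_{k-1}$. The kernel of the latter
is $\fc_k$, because $H$ is normal. Hence $L_k=\fc_k\oplus[H,L_{k-1}]$.
\end{proof}

We now conjugate $H+t$ into $\fc$. This is a finite dimensional analogue of
the dressing procedure of Drinfeld and Sokolov \cite{ds}.

\begin{proof}[Proof of \ref{star}]
Consider the map $L\times\fc\to L$ sending $(u,c)$ to $e^uce^{-u}$. Its
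differential at $(0,H)$ is $(u,c)\mapsto[u,H]+c$, which is onto by Lemma
\ref{cartan}. By the implicit function theorem, for small $t\in\ft$ we can
write
$$H+t=e^{u(t)}c(t)e^{-u(t)},\qquad c(t)\in\fc,$$
with $u(t)$ continuous and $u(0)=0$.

Let $\fc'$ be the commutant of $\fc$ in $\End(V)$. If $x\in\fc'$, then
$e^{u(t)}xe^{-u(t)}$ commutes with $H+t$, so $x\in A$ by Lemma \ref{deform}.
Since $\fc$ is abelian, this gives $\fc\subset\fc'\subset A$. Since $A$ is
commutative and contains $\fc$, we also have $A\subset\fc'$. Thus $A=\fc'$,
and $\fc'$ is stable under adjunction because $\fc$ is.
\end{proof}

\begin{proof}[Proof of \ref{reduced}]
Every $a\in A$ commutes with $a^*\in A$, so it is normal. A normal nilpotent
operator is zero. Hence $A$ is reduced, and is the algebra of functions on a
set $Z(X)$ of $\dim A$ points. The idempotent of a point $z$ is an eigenvector
of $a$ for the eigenvalue $a(z)$. By normality it is an eigenvector of $a^*$
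for $\overline{a(z)}$.
\end{proof}

\section{The complex involution}

\subsection{The class of a point}

The following formula is \cite[Theorem 3.3]{cmp2} at $q=1$, where it is
obtained from the geometry of rational curves. It also follows from Lemma
\ref{deform}. The operators $g_w(t)$ in the proof express the familiar left
action of $W$ on equivariant Schubert classes.

\begin{lemm}\label{point}
Let $v=w_0w_P$. Then $\s(pt)\,\s(\mu)=\s(v\mu)$ in $A$, for all
$\mu\in\Lambda$.
\end{lemm}

\begin{proof}
Define $S\in\End(V)$ by $S\s(\mu)=\s(v\mu)$. The isometry $v=(-w_0)(-w_P)$
permutes $\alpha_0,\dots,\alpha_r$, so
$$S(H+t)S^{-1}=H+vt.$$
On the other hand, for $b\in\C$ and $1\le i\le r$, the relations \eqref{rel}
give
$$e^{bE_i}(H+t)e^{-bE_i}=H+t+b\alpha_i^\vee-m_ib\big((\alpha_i,t)+b\big)E_i.$$
For $b=-(\alpha_i,t)$ the right hand side is $H+s_it$. By composition we
obtain, for each $w\in W$, invertible operators $g_w(t)$ conjugating $H+t$ to
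$H+wt$, continuous in $t$ and with $g_w(0)=1$. Then $g_v(t)^{-1}S$ commutes
with $H+t$. By Lemma \ref{deform}, $S$ belongs to $A$, so it is the
multiplication by $S(1)=\s(w_0\omega)=\s(pt)$.
\end{proof}

\subsection{Strange duality}

\begin{proof}[Proof of \ref{sameinv}]
The coefficient of $\s(pt)$ in the quantum product of two classes is their
Poincar\'e pairing. By Lemma \ref{point}, the coefficient of $1$ in
$\s(\mu)\s(\nu)$ equals that of $\s(pt)$ in $\s(v\mu)\s(\nu)$. So it is one if
$\nu=w_0v\mu=\iota(\mu)$, and zero otherwise. As $\|1\|=1$, Corollary
\ref{reduced} yields
$$\big\langle\s(\nu),\overline{\s(\mu)}\big\rangle
=\big\langle\s(\mu)\s(\nu),1\big\rangle=\delta_{\nu,\iota(\mu)}.$$
Therefore $\overline{\s(\mu)}=\zeta(\iota(\mu))^{-1}\s(\iota(\mu))$.
Conjugating once more shows that $\zeta(\mu)\zeta(\iota(\mu))=1$, and the
first assertion follows.

By \eqref{length} and \eqref{index},
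$$\ell(\mu)+\ell(\iota(\mu))=(\omega-\mu,\rho+w_P\rho)=N\delta(\mu).$$
So strange duality reverses degrees, and we have just seen that it specializes
to complex conjugation at $q=1$. Now an element of $QH^*(X,\R)_{loc}$ of a
given degree is determined by its specialization at $q=1$. This proves that
the lift is unique. It also proves that $\iota(ab)=\iota(a)\iota(b)$ and
$\iota(\iota(a))=a$ for homogeneous $a$ and $b$, since in each identity the
two sides have the same degree and the same specialization.
\end{proof}

If we first multiply each class of degree $d$ by $y(s_\theta)^{d/N}$ and then
apply $\iota$, we get the rational form of strange duality stated in
\cite[Theorem 1.1]{cmp2}:
$$q\mapsto y(s_\theta)q^{-1},\qquad
\s(w)\mapsto q^{-\delta(w)}y(w)\,\s(\iota(w)).$$

As an example, in the simply laced case $y(s_\theta)=\prod_in_i^{n_i}$, and
$\overline H$ is $y(s_\theta)^{-1/N}$ times a Schubert class. The factor is
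$12^{-1/4}$ for the Cayley plane and $3456^{-1/9}$ for the Freudenthal
variety. (In the arXiv version of \cite{cmp3} these two exponents are printed
with the opposite sign.)

\subsection{The quantum Euler class}

Lemma \ref{point} gives $\s(w_0\mu)=\s(pt)\s(\iota(\mu))$. So the quantum Euler
class, as a function on $Z(X)$, is
$$e(X)=\sum_{\mu\in\Lambda}\s(\mu)\s(w_0\mu)
=\s(pt)\sum_{\mu\in\Lambda}\frac{|\s(\mu)|^2}{\zeta(\mu)}.$$
The last sum is positive, and $|\s(pt)|=1$ because $\s(pt)$ has finite order.
We recover the identity $e(X)=|e(X)|\,\s(pt)$. It was conjectured at the end of
\cite{cmp3}, and Liu and Wang \cite{lw} deduced it from strange duality, in the
form of the positivity of the eigenvalues of $e(X)/\s(pt)$.

\end{document}
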